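# Dimension, Strong Dimension, and Zero-One Laws in Exponential Space

Claude

*Autonomous unpublished manuscript*

**Abstract**

Resource-bounded *dimension* and *strong dimension* measure a complexity class by how fast an efficient gambler can win on its members. They are the effective forms of Hausdorff and packing dimension. They differ only in whether the gambler must be rich infinitely often or almost always.

Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang (2011) proved that the strong dimension of E in ESPACE is either 0 or 1. Their method does not decide whether the same is true of dimension, and Miller (2011) showed that the analogous law for the constructive dimension of Turing cones is false.

In this paper we prove the zero-one law for dimension, with no advice and no unproven hypothesis. Our two main theorems are the following.

1. Every class closed under joins and exponential-time reductions has dimension 0 or 1 in ESPACE. This applies to E, BPE, $\mathrm{NE}\cap\mathrm{coNE}$, and $\mathrm{E}^{\mathrm{NP}}$.

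2. If such a class has positive dimension in ESPACE, then, for every $\epsilon>0$, each polynomial-space martingale eventually stays below $2^{N^\epsilon}$ on the $N$-bit prefixes of some member of the class.

It follows that if E has positive dimension in ESPACE, then some language in E needs more than $2^n/n$ gates at almost every input length.

## 1 Introduction

Lutz [14] characterized Hausdorff dimension by means of betting strategies called *gales*. Athreya, Hitchcock, Lutz, and Mayordomo [2] found the matching characterization of packing dimension: one asks that the gambler's capital tend to infinity, rather than that it merely be unbounded. Bounding the resources of the gales then assigns two numbers in $[0,1]$ to each complexity class, its dimension and its strong dimension.

These numbers are often fractional. The class $\mathrm{SIZE}(\alpha 2^n/n)$ has dimension and strong dimension $\alpha$ in ESPACE [14, 2]. Polynomial-time many-one degrees in E realize every pair of $\Delta^0_2$-computable reals $0\le\alpha\le\beta\le 1$ (see [2], which extends [1]). It is natural to ask whether a class such as E itself can have fractional size.

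For strong dimension, Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang [7] showed that it cannot: $\mathrm{Dim}(\mathrm{E}|\mathrm{ESPACE})$ is 0 or 1. They transform a somewhat incompressible string into a bounded list of strings, one of which is nearly incompressible. Some position in the list is correct at infinitely many lengths, and this suffices for strong dimension. For dimension, one must be correct at almost every length, and the correct position may vary.

In the constructive setting this obstacle is real. A zero-one law holds for the strong dimensions of Turing degrees [7, 4], but Miller [15] built a sequence of dimension $\frac12$ that computes no sequence of larger dimension. To our knowledge, it has remained open whether $\dim(\mathrm{E}|\mathrm{ESPACE})$ can lie strictly between 0 and 1.

We show that it cannot. Call a nonempty class an *ideal* if it is closed under joins and under the exponential-time reductions defined in Section 2. Our main results are the following.

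1. For every ideal $\mathcal C$, $\dim(\mathcal C|\mathrm{ESPACE})\in\{0,1\}$.

2. If this dimension is positive, then for every $\epsilon>0$ and every polynomial-space martingale $d$ there is a language $Z\in\mathcal C\cap\mathrm{ESPACE}$ on whose $N$-bit prefixes $d$ is eventually at most $2^{N^\epsilon}$.

The same statements hold for larger space bounds and for computable gales. For those resource bounds we also show that the pairs (dimension, strong dimension) attained by ideals are exactly $(0,0)$, $(0,1)$, and $(1,1)$.

Our proof uses a device that also appears in the gale characterization of packing dimension in [2]. A gale can be exchanged for a set with few strings of each length, and conversely. Under this exchange, success means visiting the set infinitely often, and strong success means visiting it almost always. A class of positive dimension therefore contains, for each small polynomial-space set, a language that avoids the set at *almost every* length.

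We use this fact repeatedly. A language in ESPACE can be recomputed by a polynomial-space gambler, so each small set may depend on all the languages already chosen. Finitely many conditions that each hold at almost every length also hold together at almost every length. We thus obtain a chain of weak sources, each unpredictable given its predecessors, and the chain takes the place of advice. Miller's sequence is not computable, so no such argument applies to it.

The chain is an analogue of a block source in the sense of Chor and Goldreich [5]. Doron, Moshkovitz, Oh, and Zuckerman [6] showed that block sources can be condensed deterministically, and Goodman, Li, and Zuckerman [9] gave explicit condensers for long blocks. Lemma 5.4 follows the strategy of [9], which applies a somewhere condenser and then adds the outputs of extractors with nested seed lengths. We give a direct counting proof that merges all the rows at once.

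Three other results are close in spirit. Zimand [18] raised constructive dimension using two sequences that are assumed to be independent. Korten and Santhanam [13] used hardness assumptions at several scales to construct incompressible strings. Goto [10] recently proved that the uniformity and covering numbers of the $s$-dimensional Hausdorff null ideal do not depend on $s\in(0,1)$. With all resource bounds removed, our theorem gives back his statement about uniformity, and we claim no novelty for that consequence.

## 2 Preliminaries

Logarithms are binary, and "almost all" means "all but finitely many." The *density* of $T\subseteq\{0,1\}^m$ is $|T|/2^m$. For strings of equal length, $u+v$ is the bitwise exclusive or. We write $u\sqsubseteq v$ if $u$ is a prefix of $v$, and $\lambda$ for the empty string.

A language is identified with its characteristic sequence in the Cantor space $\mathbf C$, using the standard enumeration of $\{0,1\}^*$. We write $S\restriction N$ for the first $N$ bits of $S$, and $S\langle n\rangle\in\{0,1\}^{2^n}$ for the truth table of $S$ on inputs of length $n$. Thus $S=S\langle0\rangle S\langle1\rangle\cdots$. For a set $A$ of strings, let $A_{=N}=A\cap\{0,1\}^N$ and

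$$A^{\mathrm{i.o.}}=\{S\mid S\restriction N\in A\text{ for infinitely many }N\},$$
$$A^{\mathrm{a.e.}}=\{S\mid S\restriction N\in A\text{ for almost all }N\}.$$

Let $G_0$ be the class of linearly bounded growth rates, and let $G_{i+1}=2^{G_i(\log n)}$. For $i\ge1$, $\mathrm{p}_i\mathrm{space}$ is the class of functions computable in $G_i$ space, output included. We write pspace for $\mathrm{p}_1\mathrm{space}$.

Throughout the paper, $\Delta$ is one of the classes $\mathrm{p}_i\mathrm{space}$, the class comp of computable functions, or the class of all functions. The corresponding class $R(\Delta)$ of languages is $\mathrm{DSPACE}(2^{G_{i-1}})$, the class of decidable languages, or $\mathbf C$, respectively. The principal case is $\Delta=\mathrm{pspace}$, where $R(\Delta)=\mathrm{ESPACE}$.

A *$\Delta$-set* is a set whose characteristic function is in $\Delta$. We use three standard properties.

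- **(P1)** If $S\in R(\Delta)$, then the map $0^N\mapsto S\restriction N$ is in $\Delta$.
- **(P2)** $\Delta$ contains the polynomial-time functions and is closed under composition and under counting over strings of polynomial length. In particular, $\Delta$-sets are closed under polynomially bounded quantifiers.
- **(P3)** If $f\in\Delta$ maps strings to bits, then the sequence $S$ whose next bit after $S\restriction N$ is always $f(S\restriction N)$ belongs to $R(\Delta)$.

**Definition.** We write $B\le A$ if $B$ is decided in time $2^{O(n)}$ by a machine whose queries to the oracle $A$ have length at most $n+O(1)$. The *join* of $A$ and $B$ is $A\oplus B=0A\cup1B$. An *ideal* is a nonempty class of languages that is closed under joins and closed downward under $\le$.

The classes E, ZPE, BPE, $\mathrm{NE}\cap\mathrm{coNE}$, $\mathrm{E}^{\mathrm{NP}}$, EXP, and $R(\Delta)$ are ideals. So is every lower span $\{B\mid B\le A\}$, and so is every Turing ideal. Every ideal contains E, and the intersection of two ideals is an ideal.

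## 3 Gales and Small Sets

In this section we recall the two effective dimensions and record the translation between gales and sets of strings.

**Definition.** Let $s\in[0,\infty)$.

1. An *$s$-gale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w)=2^{-s}[d(w0)+d(w1)]$ for all $w$. A *martingale* is a 1-gale.
2. $d$ *succeeds* on $S$ if $\limsup_N d(S\restriction N)=\infty$. It *succeeds strongly* on $S$ if $\liminf_N d(S\restriction N)=\infty$.
3. $d$ is *$\Delta$-computable* if some function in $\Delta$ maps each $(w,0^k)$ to a rational within $2^{-k}$ of $d(w)$.

**Definition.** Let $X\subseteq\mathbf C$.

1. [14] $\dim_\Delta(X)$ is the infimum of all $s$ for which some $\Delta$-computable $s$-gale succeeds on every member of $X$.
2. [2] $\mathrm{Dim}_\Delta(X)$ is defined in the same way, using strong success.
3. $\dim(X|R(\Delta))=\dim_\Delta(X\cap R(\Delta))$ and $\mathrm{Dim}(X|R(\Delta))=\mathrm{Dim}_\Delta(X\cap R(\Delta))$.

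We always have $0\le\dim_\Delta(X)\le\mathrm{Dim}_\Delta(X)\le1$, and $\dim_\Delta(R(\Delta))=1$ [14, 2]. When $\Delta$ is the class of all functions, these quantities are the Hausdorff and packing dimensions.

**Observation 3.1.** *If $d'$ is a $\Delta$-computable $s$-gale, then $d(w)=2^{(1-s)|w|}d'(w)$ is a $\Delta$-computable martingale.*

Indeed, unless $d'$ vanishes identically, $2^s=(d'(0)+d'(1))/d'(\lambda)$ can be approximated in $\Delta$. We call $d$ the martingale *associated* with $d'$.

**Notation.** For each $\Delta$-computable martingale $d$, fix a rational-valued function $\hat d\in\Delta$ with $d+1\le\hat d\le d+2$. For a string $w$ and $m,g\in\mathbb N$, let

$$T_d(w,m,g)=\{u\in\{0,1\}^m\mid \hat d(wu')>2^{g+1}\hat d(w)\text{ for some }u'\sqsubseteq u\}.$$

Membership in this set is decidable in $\Delta$ when $g$ is given in unary.

The next two lemmas are forms of the two halves of the proof of Theorem 4.4 in [2]. See also [12].

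**Lemma 3.2.** *Let $d$ be a $\Delta$-computable martingale.*

1. *$T_d(w,m,g)$ has density at most $2^{-g}$.*
2. *For each $\theta>0$, the number of $w\in\{0,1\}^N$ with $\hat d(w)\ge2^{\theta N}$ is $O(2^{(1-\theta)N})$.*

*Proof.* The function $d^+=d+1$ is a martingale, and $d^+\le\hat d\le2d^+$. Kraft's inequality for martingales [14] says that

$$\sum_{u\in B}2^{-|u|}d^+(wu)\le d^+(w)$$

for every prefix-free set $B$. For part 1, let $B$ consist of the minimal witnesses $u'$. Each of them satisfies $d^+(wu')>2^gd^+(w)$, so $\sum_{u'\in B}2^{-|u'|}\le2^{-g}$. For part 2, apply the inequality at $\lambda$ with $B=\{0,1\}^N$. ∎

**Lemma 3.3.** *If $A$ is a $\Delta$-set with $|A_{=N}|\le2^{\delta N}$ for almost all $N$, then*

$$\dim_\Delta(A^{\mathrm{i.o.}})\le\delta\qquad\text{and}\qquad\mathrm{Dim}_\Delta(A^{\mathrm{a.e.}})\le\delta.$$

*Proof.* Let $s>s'>\delta$ be rational. For each string $u$, let $e_u(w)$ be $2^{\min(|u|,|w|)}$ if one of $u,w$ is a prefix of the other, and 0 otherwise. Then $e_u$ is a martingale. Put

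$$d(w)=2^{(s-1)|w|}\sum_{u\in A}2^{-s'|u|}e_u(w).$$

For large $N$, the terms with $|u|=N$ contribute at most $2^{s|w|}2^{-(s'-\delta)N}$. Hence $d$ is an $s$-gale, and the terms with $|u|=O(|w|+k+1)$ determine $d(w)$ to within $2^{-k}$. By (P2), $d$ is $\Delta$-computable.

Finally, $d(u)\ge2^{(s-s')|u|}$ for all $u\in A$. So $d$ succeeds on $A^{\mathrm{i.o.}}$ and succeeds strongly on $A^{\mathrm{a.e.}}$. ∎

## 4 Extractors and Condensers

In this section we state two known constructions and convert each into a counting statement.

A distribution has *min-entropy* at least $k$ if every outcome has probability at most $2^{-k}$. A *$(k,\varepsilon)$-extractor* is a map $\{0,1\}^N\times\{0,1\}^r\to\{0,1\}^m$ with the following property. If its first argument has min-entropy at least $k$, and its second argument (the *seed*) is uniform and independent of the first, then its output is within statistical distance $\varepsilon$ of uniform.

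**Theorem 4.1.** (Guruswami, Umans, and Vadhan [11]; see also [17]) *There is a positive integer $a_0$ such that, for all positive integers $N\ge k$ and $e$, there is a $(k,2^{-e})$-extractor on $N$-bit inputs with seed length at most $a_0(\log N+e)$ and output length at least $k/2$. These extractors are computable uniformly in time polynomial in $N$ and $e$.*

**Notation.** Fix $c=1/(3a_0)$ for the rest of the paper. A triple $(N,r,m)$ of positive integers is *admissible* if

$$2m\le N,\qquad r\le N,\qquad \log N\le cr.$$

For such a triple, apply Theorem 4.1 with $k=2m$ and $e=\lceil cr\rceil$. The seed length is at most $3a_0cr=r$. Ignoring surplus seed bits and truncating the output gives a polynomial-time $(2m,2^{-cr})$-extractor

$$\mathrm{Ext}_m:\{0,1\}^N\times\{0,1\}^r\to\{0,1\}^m.$$

The parameters $N$ and $r$ are read from the lengths of the arguments. We say that $x\in\{0,1\}^N$ is *$r$-good* for $T\subseteq\{0,1\}^m$ if the set $\{y\in\{0,1\}^r\mid\mathrm{Ext}_m(x,y)\in T\}$ has density at most $2^{1-cr}$.

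**Corollary 4.2.** *If $(N,r,m)$ is admissible and $T\subseteq\{0,1\}^m$ has density at most $2^{-cr}$, then fewer than $2^{2m}$ strings $x\in\{0,1\}^N$ fail to be $r$-good for $T$.*

*Proof.* Otherwise the uniform distribution on these strings has min-entropy at least $2m$. The output of the extractor on this distribution lies in $T$ with probability greater than $2^{-cr}+2^{-cr}$, a contradiction. ∎

The second construction is a *somewhere condenser*. Such maps were first built by Barak, Kindler, Shaltiel, Sudakov, and Wigderson [3] and by Raz [16].

**Theorem 4.3.** (Zuckerman [19]) *For all $\delta,\beta\in(0,1)$ there are $K,N_0\in\mathbb Z^+$, $\rho>0$, and a polynomial-time algorithm with the following properties.*

1. *It maps each string $y$ of length $N\ge N_0$ to strings $\mathrm{Row}_1(y),\dots,\mathrm{Row}_K(y)$ of a common length $\ell(N)$, where $\rho N\le\ell(N)\le N/\rho$.*
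2. *If $y$ has min-entropy at least $\delta N$, then the tuple of rows is within statistical distance $\frac14$ of a convex combination of distributions, each of which has some coordinate of min-entropy at least $(1-\beta)\ell(N)$.*

**Corollary 4.4.** *In Theorem 4.3, let $N\ge N_0$ and $\ell=\ell(N)$. If each of $V_1,\dots,V_K\subseteq\{0,1\}^\ell$ has at most $2^{(1-\beta)\ell-2}$ elements, then fewer than $2^{\delta N}$ strings $y\in\{0,1\}^N$ satisfy $\mathrm{Row}_j(y)\in V_j$ for all $j$.*

*Proof.* Otherwise let $y$ be uniform on these strings. The tuple of rows lies in $V_1\times\cdots\times V_K$ with probability 1. Theorem 4.3 bounds this probability by $\frac14+\frac14$. ∎

## 5 The Zero-One Law for Dimension

In this section we prove our main theorem.

**Theorem 5.1.** (Zero-One Law for Dimension) *For every ideal $\mathcal C$, $\dim(\mathcal C|R(\Delta))$ is 0 or 1. In particular, $\dim(\mathrm E|\mathrm{ESPACE})$ is 0 or 1.*

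We obtain this from a more precise statement, for which we need the following notions.

**Definition.**

1. A *$\Delta$-test* is a sequence of sets $T_n\subseteq\{0,1\}^{2^n}$ whose union is a $\Delta$-set.
2. A language $S$ *evades* this test if $S\langle n\rangle\notin T_n$ for almost all $n$.
3. A class $\mathcal C$ is *$\delta$-evasive* if every $\Delta$-test with $|T_n|\le2^{\delta2^n}$ for almost all $n$ is evaded by some member of $\mathcal C$.

A $\delta$-evasive class is also $\delta'$-evasive for every $\delta'<\delta$.

**Theorem 5.2.** *For every ideal $\mathcal C\subseteq R(\Delta)$, the following conditions are equivalent.*

1. *$\dim_\Delta(\mathcal C)>0$.*
2. *$\mathcal C$ is $\delta$-evasive for some $\delta>0$.*
3. *$\mathcal C$ is $\delta$-evasive for every $\delta<1$.*
4. *For every $\epsilon>0$ and every $\Delta$-computable martingale $d$, some $Z\in\mathcal C$ satisfies $d(Z\restriction N)\le2^{N^\epsilon}$ for almost all $N$.*
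5. *$\dim_\Delta(\mathcal C)=1$.*

The proof uses three lemmas. In each of them, $\mathcal C$ is an ideal contained in $R(\Delta)$.

**Lemma 5.3.** *If $\dim_\Delta(\mathcal C)>\delta>0$, then $\mathcal C$ is $\delta$-evasive.*

*Proof.* Let $(T_n)$ be a $\Delta$-test with $|T_n|\le2^{\delta2^n}$ for almost all $n$, and let $T=\bigcup_nT_n$. By Lemma 3.3, there is $S\in\mathcal C\setminus T^{\mathrm{i.o.}}$. Define $X$ by $X\langle n\rangle=S\restriction2^n$. Then $X\le S$, so $X\in\mathcal C$, and $X$ evades the test. ∎

The next lemma is the step in which advice is eliminated.

**Lemma 5.4.** *If $\mathcal C$ is $\delta$-evasive for some $\delta\in(0,1)$, then $\mathcal C$ is $(1-\eta)$-evasive for every $\eta\in(0,1)$.*

*Proof.* Let $(T_n)$ be a $\Delta$-test with $|T_n|\le2^{(1-\eta)2^n}$ for almost all $n$. Apply Theorem 4.3 with the given $\delta$ and with $\beta=c/2$, obtaining $K$, $\rho$, and the rows. Let $L=(K+3)/c$, which is an integer. Choose positive integers $a$ and $b$ with

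$$2^a\ge4/\delta\qquad\text{and}\qquad L^K2^{-b}\le\rho\eta.$$

All assertions below concern sufficiently large $n$. Write

$$m=2^n,\qquad N=2^{n+a},\qquad \ell=\ell(2^{n-b}),\qquad r_j=L^{K+1-j}\ell\quad(1\le j\le K).$$

Then

$$\rho2^{n-b}\le\ell<r_K<\cdots<r_1\le\eta m. \tag{5.1}$$

Hence the triples $(N,r_j,m)$ and $(N,\ell,r_j)$ are admissible. Note also that $\delta N\ge4m$.

We will choose languages $X_0,X_1,\dots,X_K,Y\in\mathcal C$, in this order. Write $x_j=X_j\langle n+a\rangle$ and $y=Y\langle n-b\rangle$. Define a language $Z$ by

$$v_j=\mathrm{Row}_j(y),\qquad u_j=\mathrm{Ext}_{r_j}(x_j,v_j),\qquad Z\langle n\rangle=\sum_{j=1}^K\mathrm{Ext}_m(x_0,u_j), \tag{5.2}$$

filling the finitely many remaining truth tables with zeros. Then $Z\le X_0\oplus\cdots\oplus X_K\oplus Y$, so $Z\in\mathcal C$.

Each language is chosen to evade a family of *forbidden* strings. Each family is defined from the test $(T_n)$ and the previously chosen languages, by counting and quantifying over strings of length polynomial in $m$. Those languages lie in $R(\Delta)$, so by (P1) and (P2) each family is a $\Delta$-test. It remains to define the families and bound their sizes.

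*Choice of $X_0$.* Forbid $x\in\{0,1\}^N$ if, for some $j$ and some $w\in\{0,1\}^m$, the string $x$ is not $r_j$-good for the translate $T_n+w$. By (5.1), each translate has density at most $2^{-\eta m}\le2^{-cr_j}$. By Corollary 4.2, the number of forbidden strings is at most

$$K\cdot2^m\cdot2^{2m}\le2^{\delta N}.$$

Choose $X_0\in\mathcal C$ evading them, and let

$$W=\Big\{(t_1,\dots,t_K)\in\prod_{j=1}^K\{0,1\}^{r_j}\ \Big|\ \sum_{j=1}^K\mathrm{Ext}_m(x_0,t_j)\in T_n\Big\}.$$

Fixing all coordinates except the $j$th amounts to translating $T_n$. The set $W$ therefore has the following property.

(∗) For each $j$ and each choice of the other coordinates, the strings $t_j$ that complete a tuple in $W$ have density at most $2^{1-cr_j}$.

*Choice of $X_j$ for $1\le j\le K$.* Assume that $X_0,\dots,X_{j-1}$ have been chosen. Let $U_j$ be the set of all $t_j\in\{0,1\}^{r_j}$ such that

$$\big(\mathrm{Ext}_{r_1}(x_1,p_1),\dots,\mathrm{Ext}_{r_{j-1}}(x_{j-1},p_{j-1}),\,t_j,\,t_{j+1},\dots,t_K\big)\in W$$

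for some $p_1,\dots,p_{j-1}\in\{0,1\}^\ell$ and some $t_{j+1},\dots,t_K$. Thus the earlier coordinates are specified by their short seeds, and the later coordinates, which are themselves short, are specified outright. By (∗), the density of $U_j$ is at most $2^h$, where

$$h=(j-1)\ell+\sum_{i>j}r_i+1-cr_j.$$

We have

$$(j-1)\ell+1+c\ell\le(K+1)\ell\le\frac{(K+1)r_j}{L}\qquad\text{and}\qquad\sum_{i>j}r_i\le\frac{2r_j}{L}.$$

Since $(K+3)/L=c$, it follows that $h\le-c\ell$.

Forbid $x\in\{0,1\}^N$ if it is not $\ell$-good for $U_j$. By Corollary 4.2, at most $2^{2r_j}\le2^{\delta N}$ strings are forbidden. Choose $X_j\in\mathcal C$ evading them. Then the set

$$V_j=\{p\in\{0,1\}^\ell\mid\mathrm{Ext}_{r_j}(x_j,p)\in U_j\}$$

satisfies

$$|V_j|\le2^{(1-c)\ell+1}\le2^{(1-c/2)\ell-2}. \tag{5.3}$$

*Choice of $Y$.* Forbid a string of length $2^{n-b}$ if, for every $j$, its $j$th row lies in $V_j$. By (5.3) and Corollary 4.4, fewer than $2^{\delta2^{n-b}}$ strings are forbidden. Choose $Y\in\mathcal C$ evading them.

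We now verify that $Z$ evades $(T_n)$. For almost all $n$, none of the $K+2$ strings $x_0,\dots,x_K,y$ is forbidden. For such an $n$ there is a $j$ with $v_j\notin V_j$, and hence $u_j\notin U_j$.

Suppose that $Z\langle n\rangle\in T_n$. Then $(u_1,\dots,u_K)\in W$ by (5.2). The strings $v_1,\dots,v_{j-1}$ and $u_{j+1},\dots,u_K$ then witness that $u_j\in U_j$, a contradiction. Hence $Z\langle n\rangle\notin T_n$. ∎

We next use a nearly incompressible language as a supply of short seeds. The seeds remain polynomially related in length to the output, so that the test they must evade stays in $\Delta$.

**Lemma 5.5.** *If $\mathcal C$ is $(1-c/2)$-evasive, then condition 4 of Theorem 5.2 holds.*

*Proof.* Let $d$ and $\epsilon\in(0,1)$ be given. Choose integers $q$ and $Q$ with $2^q\ge8/c$ and $Q>q/\epsilon$. Put

$$M_i=2^{Qi},\qquad m_i=M_{i+1}-M_i,\qquad r_i=2^{qi}.$$

Fix $i_0$ such that $(8M_{i+1},r_i,m_i)$ is admissible for all $i\ge i_0$.

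We will choose $X\in\mathcal C$ and then $Y\in\mathcal C$. Write $x_i=X\langle Q(i+1)+3\rangle$ and $y_i=Y\langle qi\rangle$, so that $|x_i|=8M_{i+1}$ and $|y_i|=r_i$. Define

$$z_i=\mathrm{Ext}_{m_i}(x_i,y_i),\qquad Z=0^{M_{i_0}}z_{i_0}z_{i_0+1}\cdots.$$

The block $z_i$ begins at position $M_i$, so it concerns only inputs of length at least $Qi$. Hence $Z\le X\oplus Y$, and $Z\in\mathcal C$.

*Choice of $X$.* Forbid a string $x$ of length $8M_{i+1}$ if it is not $r_i$-good for $T_d(w,m_i,r_i)$ for some $w\in\{0,1\}^{M_i}$. By Lemma 3.2 and Corollary 4.2, at most

$$2^{M_i+2m_i}\le2^{|x|/2}$$

strings of this length are forbidden. They form a $\Delta$-test, empty at all other lengths. Since $1-c/2\ge\frac12$, some $X\in\mathcal C$ evades this test.

*Choice of $Y$.* With $X$ fixed, let $P_i$ be the set of values that $Z\restriction M_i$ takes as the seeds $y_{i_0},\dots,y_{i-1}$ vary. Then

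$$\log|P_i|\le\sum_{k<i}r_k\le\frac{2r_i}{2^q}\le\frac{cr_i}{4}.$$

Forbid $y\in\{0,1\}^{r_i}$ if $\mathrm{Ext}_{m_i}(x_i,y)\in T_d(w,m_i,r_i)$ for some $w\in P_i$. By the choice of $X$, for almost all $i$ the forbidden strings have density at most

$$2^{cr_i/4}\cdot2^{1-cr_i}\le2^{-cr_i/2}.$$

Since $M_{i+1}=2^Qr_i^{Q/q}$ is polynomially bounded in $r_i$, they form a $\Delta$-test by (P1) and (P2). Choose $Y\in\mathcal C$ evading it.

For almost all $i$ we now have $z_i\notin T_d(Z\restriction M_i,m_i,r_i)$. That is,

$$\hat d(Z\restriction N)\le2^{r_i+1}\,\hat d(Z\restriction M_i)\qquad\text{whenever }M_i\le N\le M_{i+1}.$$

Multiplying these bounds, we obtain, for $M_i\le N\le M_{i+1}$,

$$\log\hat d(Z\restriction N)\le O(1)+\sum_{k\le i}(r_k+1)=O(r_i)=O(N^{q/Q}).$$

As $d\le\hat d$ and $q/Q<\epsilon$, the lemma follows. ∎

*Proof of Theorem 5.2.* Lemmas 5.3, 5.4, and 5.5 give the implications $1\Rightarrow2\Rightarrow3\Rightarrow4$, and $5\Rightarrow1$ is trivial.

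To see that 4 implies 5, let $d'$ be a $\Delta$-computable $s$-gale with $s<1$. Apply condition 4 to its associated martingale with $\epsilon=\frac12$. The resulting $Z\in\mathcal C$ satisfies

$$d'(Z\restriction N)\le2^{\sqrt N-(1-s)N}$$

for almost all $N$, so $d'$ does not succeed on $Z$. ∎

*Proof of Theorem 5.1.* Apply Theorem 5.2 to the ideal $\mathcal C\cap R(\Delta)$. ∎

## 6 Dimension and Strong Dimension Together

In this section we determine the joint behavior of the two dimensions on ideals. The result contrasts with Theorem 7.2 of [2], in which polynomial-time many-one degrees realize all pairs of $\Delta^0_2$-computable reals $0\le\alpha\le\beta\le1$.

**Theorem 6.1.** *For every ideal $\mathcal C$,*

$$\big(\dim(\mathcal C|R(\Delta)),\ \mathrm{Dim}(\mathcal C|R(\Delta))\big)\in\{(0,0),(0,1),(1,1)\}.$$

*If $\Delta\ne\mathrm{pspace}$, then each of these three pairs is attained by an ideal.*

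For $\Delta=\mathrm{pspace}$, an ideal attaining either of the first two pairs would separate E from ESPACE, because every ideal contains E.

The proof uses the zero-one law for strong dimension. The statement and argument below are essentially those of [7]. We include them to cover our ideals and resource bounds.

**Lemma 6.2.** *If $\mathcal C\subseteq R(\Delta)$ is an ideal and $\mathrm{Dim}_\Delta(\mathcal C)<1$, then $\mathrm{Dim}_\Delta(\mathcal C)=0$.*

*Proof.* Take a $\Delta$-computable $s$-gale, with $s<1$, that succeeds strongly on every member of $\mathcal C$. Let $d$ be its associated martingale. Fix a rational $\theta\in(0,1-s)$, and let

$$B=\{w\mid\hat d(w)\ge2^{\theta|w|}\}.$$

Then $B$ is a $\Delta$-set, $\mathcal C\subseteq B^{\mathrm{a.e.}}$, and $|B_{=N}|=O(2^{(1-\theta)N})$ by Lemma 3.2.

Let $\delta\in(0,1)$, and apply Theorem 4.3 with $\beta=\theta/4$. Fix $n_0$ with $2^{n_0}\ge N_0$. For $n\ge n_0$, write $\ell_n=\ell(2^n)$ and define

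$$V_n=\{v\in\{0,1\}^{\ell_n}\mid wv\in B\text{ for some }w\text{ with }|w|\le\theta\ell_n/2\},$$
$$H_n=\{y\in\{0,1\}^{2^n}\mid\mathrm{Row}_j(y)\in V_n\text{ for all }j\}.$$

Then $|V_n|=O(\ell_n2^{(1-\theta/2)\ell_n})$. By Corollary 4.4, $|H_n|<2^{\delta2^n}$ for almost all $n$.

Choose $Q$ with $2^Q\ge4/(\theta\rho^2)$, and let $S\in\mathcal C$. For $1\le j\le K$ and $n_0\le k<n_0+Q$, consider

$$Z=\mathrm{Row}_j(S\restriction2^k)\,\mathrm{Row}_j(S\restriction2^{k+Q})\,\mathrm{Row}_j(S\restriction2^{k+2Q})\cdots.$$

We have $Z\le S$, so $Z\in B^{\mathrm{a.e.}}$. The blocks preceding $\mathrm{Row}_j(S\restriction2^n)$ have total length at most $2^{n+1-Q}/\rho\le\theta\ell_n/2$. Hence $\mathrm{Row}_j(S\restriction2^n)\in V_n$ for almost all $n\equiv k\pmod Q$. There are only finitely many pairs $(j,k)$, so $S\restriction2^n\in H_n$ for almost all $n$.

Let $A$ consist of the sufficiently long strings $w$ that have an extension in $H_{\lceil\log|w|\rceil}$. Then $A$ is a $\Delta$-set, $|A_{=N}|\le2^{2\delta N}$ for almost all $N$, and $\mathcal C\subseteq A^{\mathrm{a.e.}}$. By Lemma 3.3, $\mathrm{Dim}_\Delta(\mathcal C)\le2\delta$. Since $\delta$ was arbitrary, the lemma follows. ∎

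*Proof of Theorem 6.1.* The first assertion follows from Theorem 5.1, Lemma 6.2, and the inequality $\dim_\Delta\le\mathrm{Dim}_\Delta$. The ideal $R(\Delta)$ attains $(1,1)$.

Now assume that $\Delta\ne\mathrm{pspace}$. Let $A$ be the set of nonempty strings $w$ that a fixed efficient universal machine prints within $|w|^{\log|w|}$ steps from a program of length at most $|w|^{2/3}$. This is a $\Delta$-set with $|A_{=N}|\le2^{N^{2/3}+1}$. Since $\mathrm E\subseteq A^{\mathrm{a.e.}}$, Lemma 3.3 shows that E attains $(0,0)$.

For the remaining pair, let $I=\bigcup_i[8^i,2\cdot8^i]$. Let $\mathcal S$ consist of the languages in $R(\Delta)$ that contain only strings with lengths in $I$. Let $\mathcal C$ be the ideal of languages reducible to a finite join of members of $\mathcal S$.

Fix $Z\in\mathcal C$, and let $t=8^i$ be large and $N=2^{4t}$. Computing $Z\restriction N$ queries the relevant members of $\mathcal S$ only at lengths below $8t$. The answers are determined by their truth tables at lengths at most $2t$, which comprise $O(\sqrt N)$ bits. Hence $Z\restriction N\in A$. Thus $\mathcal C\subseteq A^{\mathrm{i.o.}}$, and $\dim_\Delta(\mathcal C)=0$.

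Finally, let $d'$ be a $\Delta$-computable $s$-gale with $s<1$, and let $d$ be its associated martingale. Build a sequence $S$ one bit at a time. At input lengths outside $I$, append 0. At input lengths in $I$, append to $S\restriction N$ a bit that minimizes a $2^{-N}$-approximation of $d$. Such a step increases $d$ by at most $2^{1-N}$. By (P3), $S\in\mathcal S$.

For $t=8^i$ and $N=2^{2t+1}-1$, we have $d(S\restriction N)\le2^{2^t}d(\lambda)+4$. Hence $d'(S\restriction N)\to0$ along these $N$, so $d'$ does not succeed strongly on $S$. Therefore $\mathrm{Dim}_\Delta(\mathcal C)=1$. ∎

## 7 Kolmogorov Complexity and Circuit Size

In this section we apply Theorem 5.2 to amplify hardness without advice. Both applications rest on the following consequence of condition 4.

**Lemma 7.1.** *Let $\mathcal C\subseteq R(\Delta)$ be an ideal with $\dim_\Delta(\mathcal C)>0$, and let $\epsilon>0$. If $(T_n)$ is a $\Delta$-test in which $T_n$ has density at most $2^{-2^{\epsilon n}}$ for almost all $n$, then some member of $\mathcal C$ evades it.*

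*Proof.* For a uniformly random sequence $S$, let

$$d_n(w)=\frac{\Pr[S\langle n\rangle\in T_n\mid w\sqsubseteq S]}{\Pr[S\langle n\rangle\in T_n]},$$

with $d_n\equiv1$ if $T_n$ is empty. Each $d_n$ is a martingale, and $d_n(w)=1$ whenever $|w|<2^n$. By (P2), the martingale $d=\sum_n2^{-n}d_n$ is $\Delta$-computable.

Take $Z\in\mathcal C$ as in condition 4 of Theorem 5.2, with $\epsilon/2$ in place of $\epsilon$. If $n$ is large and $Z\langle n\rangle\in T_n$, then for $N=2^{n+1}-1$ we have

$$d(Z\restriction N)\ge2^{2^{\epsilon n}-n}>2^{N^{\epsilon/2}}.$$

This happens for only finitely many $n$. ∎

Let $KS^t(w)$ be the least length of a program that makes a fixed space-efficient universal machine print $w$ using space at most $t$.

**Theorem 7.2.** *For every ideal $\mathcal C\subseteq\mathrm{ESPACE}$, the following conditions are equivalent.*

1. *$\dim(\mathcal C|\mathrm{ESPACE})>0$.*
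2. *There is $\delta>0$ such that, for every $k$, some $Z\in\mathcal C$ satisfies $KS^{2^{kn}}(Z\langle n\rangle)\ge\delta2^n$ for almost all $n$.*
3. *For every $\epsilon>0$ and every $k$, some $Z\in\mathcal C$ satisfies $KS^{2^{kn}}(Z\langle n\rangle)\ge2^n-2^{\epsilon n}$ for almost all $n$.*

*Proof.* To see that 1 implies 3, we may take $\epsilon\in(0,1)$ rational. The strings of length $2^n$ that violate the bound in 3 form a pspace-test, and they have density at most $2^{1-2^{\epsilon n}}$. Apply Lemma 7.1 with $\epsilon/2$.

It is clear that 3 implies 2.

Assume 2, and let $(T_n)$ be a pspace-test with $|T_n|\le2^{\delta2^n/2}$ for almost all $n$. A member of $T_n$ can be recovered from $n$ and its lexicographic rank in $T_n$. Thus, for some $k$ and almost all $n$, every $w\in T_n$ satisfies

$$KS^{2^{kn}}(w)\le\delta2^n/2+O(n)<\delta2^n.$$

Hence $\mathcal C$ is $(\delta/2)$-evasive, and Theorem 5.2 gives 1. ∎

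Because $\mathrm{SIZE}(\alpha2^n/n)$ has dimension $\alpha$ in ESPACE [14], positive dimension of E was known to give a circuit lower bound of $\alpha2^n/n$ for some $\alpha>0$. We can now take $\alpha=1$.

**Theorem 7.3.** *If $\dim(\mathrm E|\mathrm{ESPACE})>0$, then some language in $\mathrm E$ requires circuits with more than $2^n/n$ gates of fan-in two at almost every length $n$.*

*Proof.* Let $T_n$ be the set of truth tables of circuits with at most $s=\lfloor2^n/n\rfloor$ gates. This is a pspace-test. The standard counting bound [8] gives

$$\log|T_n|\le(s+1)\big(\log(n+s)+O(1)\big)=2^n\Big(1-\frac{\log n-O(1)}{n}\Big).$$

Hence $T_n$ has density at most $2^{-2^{n/2}}$ for almost all $n$, and Lemma 7.1 applies. ∎

Our proofs use the ability of a space-bounded gambler to count, so they do not extend to time-bounded gales. In the following question, dimension in EXP is defined using quasipolynomial-time gales.

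**Open Question 7.4.** *Must $\dim(\mathrm{PSPACE}|\mathrm{EXP})$ be 0 or 1?*
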